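\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{weier}{Theorem A (Weierstrass)}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newenvironment{cases*}{\begin{enumerate}[label=\alph*.,itemsep=0pt,topsep=2pt]}{\end{enumerate}}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\newcommand{\CG}{\mathcal G}

\title{Simple family graphs of real surfaces and a classification of hexagonal webs of rational pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which graphs are realized by the families of minimal degree rational curves on a real surface. We also classify the hexagonal webs formed by three pencils of rational curves on an arbitrary surface. For pencils of minimal degree the answer consists of twelve relations, all of which occur. These results turn a necessary condition and a sufficient condition of Lubbes into equivalences.
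\end{abstract}

\tableofcontents

\section{Introduction}

The lines in the plane, the circles on the sphere and the conics on a smooth cubic surface are the rational curves of least degree that sweep out these surfaces. Lubbes \cite{L} calls a complete real family of such curves on a real surface $X\subset\P^N$ a \emph{simple family} (see \S\ref{sec:pre}). The simple families are the vertices of the \emph{simple family graph} $\CG(X)$, and each is labeled by its dimension. Two vertices are joined when their intersection product is at least two, and this product labels the edge.

Theorem~1 of \cite{L} gives twelve types of candidates for $\CG(X)$. Theorem~3 of \cite{L} states that three mutually non-adjacent vertices form a hexagonal web. Neither statement is an equivalence, which leaves the following problem.

\begin{problem}
Which graphs occur as $\CG(X)$, and which triples of simple families form a hexagonal web?
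\end{problem}

We write $V_d$ for a single vertex with label $d$. In the following graphs all vertices have label~1. The graph $D_r$ has $r\geq0$ vertices and no edges, and $C_s$ is the complete graph on $s\geq0$ vertices with edges labeled~2. If $\Lambda$ is a set of 2-element sets and $d\in\{1,2\}$, then $I_d(\Lambda)$ has vertex set $\Lambda$, and distinct $A,B\in\Lambda$ have intersection product $d(2-|A\cap B|)$. For $m\geq2$ and $0\leq j\leq m$ let
\[
\Lambda_{m,j}:=\{\text{2-element subsets of }\{1,\dots,m\}\}\cup\{\{1,1'\},\dots,\{j,j'\}\},
\]
where $1',\dots,j'$ are new symbols. As in \cite{L}, the graph $G\diamond H$ is obtained by joining every vertex of $G$ to every vertex of $H$ with label~2.

\begin{theorem}\label{thm:graph}
A non-empty labeled graph is the simple family graph of a real surface if and only if it is one of the following:
\begin{cases*}
\item the intersection graph of the real conic classes of a real weak del Pezzo surface;
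\item $V_3$;
\item $V_2\diamond C_s$;
\item $D_r\diamond C_s$;
\item $I_1(\Lambda_{m,j})\diamond C_s$;
\item $I_2(\Lambda_{m,j})\diamond D_r$ with $m+j\leq7$;
\item $I_2(\Lambda_{m,j}\setminus\Pi)\diamond V_2$ with $m+j\leq 7$, where $\Pi$ is a set of pairwise disjoint 2-element subsets of $\{1,\dots,m\}$.
\end{cases*}
\end{theorem}

Case a is the finite list that is tabulated in \cite{L}, and we do not recompute it. The other cases sharpen \cite[Theorem~1]{L} in three ways. Every listed graph is realized. The types (f), (i) and (l) of that theorem, where $m$ is unbounded, are cut down to $m\leq7$, and the vertices that can be omitted are identified. Finally, the graphs with $j>0$ are added: they come from infinitely near base points and are in general missing from that list (Remark~\ref{rmk:missing}).

We turn to webs. Three pencils with parameters $f_1,f_2,f_3$ form a \emph{hexagonal web} if, near a general point,
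\[
u_1(f_1)+u_2(f_2)+u_3(f_3)=0
\]
for non-constant analytic functions $u_i$. This is equivalent to the closure of small hexagons \cite{BB}. For a real web it makes no difference whether one tests at real or at complex points, since the condition is the vanishing of the Blaschke curvature.

Triples of pencils of circles were studied by Erdo\u{g}an \cite{E}, and classified by Shelekhov \cite{S} and Lazareva and Shelekhov \cite{LS1}. Pottmann, Shi and Skopenkov \cite{PSS} classified the hexagonal webs of circles on Darboux cyclides. Pencils of conics on cubic surfaces were treated by Burau (see \cite[\S1.3.2]{P}) and in \cite{LS2}. Our second theorem has no hypothesis on the surface or on the degrees of the curves.

A \emph{rational pencil} is a pencil whose general member is an irreducible rational curve. Three pencils \emph{satisfy a relation} below if, after reordering the $f_i$ and applying complex M\"obius transformations to them, $f=(f_1,f_2,f_3)$ has the stated form for algebraic functions $x,y,z$ that obey the stated equation. The letter $R$ denotes a rational function, and an order of $R$ means the order of a zero or pole on $\P^1$. For coprime $\alpha,\beta\geq1$ we call a non-constant $R$ \emph{admissible} if, for each $a\in\{\alpha,\beta\}$ with $a>1$, exactly two orders of $R$ are not divisible by $a$, and these two are coprime to~$a$.

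\begin{theorem}\label{thm:pencil}
Three distinct rational pencils on a complex surface form a hexagonal web if and only if they satisfy one of the following relations.
\begin{center}
\begin{tabular}{llll}
 & equation & $f$ & conditions\\\hline
a. & $y+z=x^jR(x^n)$ & $(x^n,y^n,z^n)$ & $n\geq1$, $\gcd(j,n)=1$\\
b. & $x^2+y^2=z$ & $(x^n,y^n,z^n)$ & $n$ odd\\
c. & $x^2+y^2+z^2=0$ & $(x^n,y^n,z^n)$ & $n$ odd\\
d. & $x^2+y^2+z^2=1$ & $(x,y,z)$ & \\
e. & $y^\alpha z^\beta=R(x)$ & $(x,y,z)$ & $R$ admissible\\
f. & $y^\alpha z^\beta=R(x)$ & $(x^2,y+\frac1y,z+\frac1z)$ & $R$ admissible, $R(x)R(-x)=1$\\
g. & $z^\gamma y^p(y-1)^q=x^p(x-1)^q$ & $(x,y,z)$ & $p,q,\gamma\geq1$, $\gcd(p,q)=1$,\\
 & & & $\gamma$ divides $p$, $q$ or $p+q$
\end{tabular}
\end{center}
In case a the right hand side is non-constant. Each of these relations is satisfied by some triple of rational pencils.
\end{theorem}

For simple families the degrees become bounded. Put $m_\lambda:=(x-\lambda)/(x+\lambda)$.

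\begin{theorem}\label{thm:hex}
Three distinct 1-dimensional simple families on a real surface form a hexagonal web if and only if they satisfy one of the following relations.
\begin{center}
\begin{tabular}{rl@{\qquad}rl}
1. & $y+z=R(x)$, \ $1\leq\deg R\leq2$ & 7. & $x^2+y^2=z$\\
2. & $yz=R(x)$, \ $1\leq\deg R\leq2$ & 8. & $x^2+y^2+z^2=1$\\
3. & $y^2z=x^2+1$ & 9. & $y+z=x/(x^2-1)$\\
4. & $y^2z=m_1m_\lambda^2$, \ $\lambda\neq0,\pm1$ & 10. & $yz=m_1$\\
5. & $z(y^2+1)=x^2+1$ & 11. & $yz=m_1m_\lambda$, \ $\lambda\neq0,-1$\\
6. & $z^2(y^2+1)=x^2+1$ & 12. & $y^2z=m_1m_\lambda^2$, \ $\lambda\neq0,\pm1$
\end{tabular}
\end{center}
Here $f=(x,y,z)$ in 1--8, $f=(x^2,y^2,z^2)$ in 9, and $f=(x^2,y+\frac1y,z+\frac1z)$ in 10--12. Each of the twelve occurs for the simple families of some real surface, for every real choice of $R$ or $\lambda$.
\end{theorem}

Three mutually non-adjacent vertices, as in \cite[Theorem~3]{L}, fall under relations 1 and 2 with $\deg R=1$. On del Pezzo surfaces with ample anticanonical class there is only one further possibility.

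\begin{corollary}\label{cor:dp}
Let $X$ be a real (non-weak) del Pezzo surface. Three 1-dimensional simple families with classes $c_1,c_2,c_3$ form a hexagonal web if and only if either no two of them are adjacent in $\CG(X)$, or there are three complex $(-1)$-curves $E_1,E_2,E_3$ through one point such that $c_i=[E_j]+[E_l]$ for $\{i,j,l\}=\{1,2,3\}$.
\end{corollary}

Thus a smooth cubic surface with 27 real lines has 720 hexagonal triples coming from triples of skew lines, and one more for each Eckardt point. The Clebsch surface has 730. In particular, neither $\CG(X)$ nor the Neron-Severi lattice decides hexagonality, so that no criterion in terms of the graph alone can replace Theorem~\ref{thm:hex}. We claim no novelty for the case of cubic surfaces, in view of the work cited above. We do not treat webs whose curves are taken from families other than pencils, as in the general Blaschke--Bol problem.

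\section{Preliminaries}\label{sec:pre}

Real surfaces are irreducible over $\C$. The \emph{smooth model} $Y\to X$ is the minimal resolution, $k$ is its canonical class, and $h$ is the pullback of the hyperplane class. So $h$ is nef and big, and it is positive on complex $(-1)$-curves. All intersection numbers are computed on smooth surfaces.

Consider the real covering families of irreducible rational curves on $X$. The class $c$ of a general member on $Y$ is real and nef, and $-k\cdot c\geq2$ because this member is a free curve. Let $\nu$ be the least degree $h\cdot c$ of such a family. A \emph{simple family} consists of all curves in such a class $c$ with $h\cdot c=\nu$ and with smooth general member on $Y$. We then also call $c$ simple. The family has dimension $c^2+1$.

A smooth surface is \emph{weak del Pezzo} if $-k$ is nef and big. Its negative curves are $(-1)$-curves and $(-2)$-curves, and contracting a $(-1)$-curve gives again a weak del Pezzo surface. A \emph{conic class} is a nef class $c$ with $c^2=0$ and $k\cdot c=-2$. It defines a base point free rational pencil \cite{D,L}.

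Let $Y\to Z$ be a sequence of blowups with centers $p$ and total exceptional classes $e_p$. A center is \emph{proper} if it is a point of $Z$. If a class $c$ is nef, then $c\cdot e_p\geq0$, and
\begin{equation}\label{eq:prox}
c\cdot e_p\geq\textstyle\sum_q c\cdot e_q,
\end{equation}
where $q$ runs over the centers in the first neighborhood of $p$. We write $e_0$ for the class of a line on $\P^2$ and $H$ for the class of a circle on the sphere.

We use two facts on real minimal models. A real smooth surface that is rational over $\C$ can be contracted over the reals to a conic bundle, the plane, the sphere, or a del Pezzo surface of degree 1 or 2 and real Picard number one (Comessatti, see \cite{K}). A surface of the last kind is not birational over the reals to the plane or to a conic bundle \cite{I}. We also use the following classical theorem \cite{Ph}; for the reduction of germs to global functions see also \cite{BVO}.

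\begin{weier}
Let $\varphi$ be a non-constant analytic germ at $0\in\C$ such that $\varphi(u+v)$ is algebraic over $\C(\varphi(u),\varphi(v))$. Then $\varphi$ is algebraic over $\C(\psi)$, where $\psi(u)$ is $u$, an exponential $e^{cu}$, or a Weierstrass $\wp$-function.
\end{weier}

\section{Simple family graphs via scaled adjunction}

In this section we prove Theorem~\ref{thm:graph}. The reduction to del Pezzo surfaces by adjunction is the method of \cite{LSch,L2,L}. We run it with a continuous parameter, so that all degrees can be read off from one formula. We assume that $X$ is covered by rational curves.

\begin{lemma}\label{lem:mmp}
Suppose that $\CG(X)\neq\emptyset$. After rescaling $h$, either $\CG(X)=D_1$ or one of the following holds.
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item \emph{Del Pezzo case.} The simple classes are the pullbacks of the real conic classes of a real weak del Pezzo surface $Y'$ dominated by $Y$.
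\item \emph{Sphere case} or \emph{plane case.} The surface $Y$ is a real sequence of blowups of the sphere or of $\P^2$, and
\[
h+k=\textstyle\sum_p w_pe_p,\qquad \mu_p:=h\cdot e_p=1-w_p>0.
\]
All $w_p$ are positive, except that in the plane case $w_p=0$ is allowed for one conjugate pair of proper centers.
\end{itemize}
\end{lemma}

\begin{proof}
We run the real minimal model program scaled by $h$ \cite{KM,K}. Let $\tau$ be the largest number for which $h+\tau k$ is nef. If this class is big, we contract a real $(-1)$-curve, or a pair of disjoint conjugate $(-1)$-curves, orthogonal to it, and we repeat with the pushforward of $h$. The values of $\tau$ do not decrease. We stop at the first surface $Y'$ where $h'+\tau k'$ is not big. Contractions preserve bigness, so this last $\tau$ exceeds all earlier values. We rescale so that it equals 1. Then $\pi\colon Y\to Y'$ satisfies
\[
h+k=\pi^*(h'+k')+\textstyle\sum w_pe_p,\qquad w_p=1-h\cdot e_p\in(0,1).
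\]
By the base point free theorem, $h'+k'$ is zero or a positive multiple of the fiber class of a real fibration by rational curves. For the class $c$ of a covering family of rational curves we get
\begin{equation}\label{eq:deg}
h\cdot c=-k\cdot c+(h'+k')\cdot\pi_*c+\textstyle\sum w_p\,c\cdot e_p\geq2.
\end{equation}
In the fibered case equality holds only for the fibers, so $\CG(X)=D_1$. Otherwise $Y'$ is weak del Pezzo. If it has a real conic class, then $\nu=2$, and \eqref{eq:deg} shows that we are in the del Pezzo case.

Suppose that $Y'$ has no real conic class. Take a simple class $c$ and blow up $\lfloor c^2/2\rfloor$ general conjugate pairs of points. This shows that $Y$ is birational over the reals to the plane or to a conic bundle. By the facts recalled in \S\ref{sec:pre}, $Y'$ is a blowup of the plane or the sphere.

On the sphere, a conjugate pair of centers would give a real conic class, and the blowup of a real point is the blowup of the plane in a conjugate pair. On the plane, a real center would give a real conic class. So would two conjugate pairs of centers: they are not collinear as $Y'$ has no $(-3)$-curve, and thus they define a pencil of conics. Hence $Y'$ is the sphere, the plane, or the plane blown up in one conjugate pair, to which we assign $w_p=0$.
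\end{proof}

\begin{notation}
In the sphere case an \emph{item} is a real center. In the plane case an item is a conjugate pair of centers lying over non-real points of $\P^2$. We write $e_a$ for the sum of the exceptional classes of an item $a$, and $\mu_a$ for the value of $\mu$ at any of its centers. A \emph{couple} is a set $\{a,b\}$ of two items, where $a$ is proper, and $b$ is proper or lies in the first neighborhood of $a$.

In the plane case a couple is \emph{collinear} if its four centers lie on a line. If three of them do, then this line is real and contains the fourth. So a non-collinear couple is the base locus of a real rational pencil of conics.
\end{notation}

\begin{lemma}\label{lem:cand}
The simple classes are the classes of least degree in the following lists.
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item Plane case: $e_0$; $e_0-e_p$ for a real proper center $p$; $2e_0-e_a-e_b$ for a non-collinear couple.
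\item Sphere case: $H$; $H-e_p$ for a real proper center $p$; $H-e_a-e_b$ for a couple; $H-e_q-e_{\bar q}$ for a non-real proper center $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Each listed class defines a real complete family whose general member is a smooth rational curve. Let $c$ be the class of a real covering family of rational curves of degree $\nu$. We show that $c$ is listed. Its \emph{support} is the set of centers $p$ with $c\cdot e_p>0$. The support is stable under conjugation and, by \eqref{eq:prox}, under passing to predecessors. We look for a real class $g$ such that
\begin{equation}\label{eq:g}
h\cdot g\geq\nu,\qquad -k\cdot g\leq-k\cdot c,\qquad g\cdot e_p\leq c\cdot e_p\ \text{ for all }p.
\end{equation}
Since $h=-k+\sum w_pe_p$, it then follows that $c-g$ is orthogonal to $k$ and to all $e_p$ with $w_p>0$. If all $w_p$ are positive, then $c=g$, because the plane and the sphere have real Picard number one. If $w$ vanishes on a pair $a$, then $c-g=t(2e_0-3e_a)$ for an integer $t\geq0$. For our choices of $g$ this gives $0\leq c\cdot(e_0-e_a)\leq2-4t$, so that again $c=g$.

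\emph{Plane case.} If the support contains a real center, then it contains a real proper center $p$, and we take $g=e_0-e_p$. Otherwise, if it contains two items, then it contains a couple, and we take $g=2e_0-e_a-e_b$. For a collinear couple, $g-e_0$ is effective. So $h\cdot g\geq h\cdot e_0\geq\nu$ still holds, but $c=g$ is impossible as $g$ is not nef. In the remaining case $c=de_0-me_a$ with $2m\leq d$. Then $-k\cdot c\geq3$ and we take $g=e_0$.

\emph{Sphere case.} If the support is empty, we take $g=H$. If it is a single center $p$, then $c=dH-me_p$ with $m\leq d$. Then $-k\cdot c\geq3$ and we take $g=H-e_p$. If the support contains a couple or a non-real proper center, we take the corresponding pencil. Otherwise it contains a real center $p$ and conjugate centers $q,\bar q$ in the first neighborhood of $p$. Then $2\mu_q\leq\mu_p$ by \eqref{eq:prox}, that is, $2w_q\geq1+w_p$. Hence
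\[
h\cdot c\geq2+w_p+2w_q>3+w_p=h\cdot(H-e_p),
\]
which contradicts $h\cdot c=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We first show that the list is complete. By Lemma~\ref{lem:mmp} only the sphere and plane cases remain. Let $\Gamma$ be the set of couples that maximize $\mu_a+\mu_b$, and let $M$ be the largest value of $\mu$ on an item.

If only one item attains $M$, then it is proper and belongs to every couple in $\Gamma$. We then call $\Gamma$ a \emph{star}. If several items attain $M$, then $\Gamma$ consists of the couples of such items. By \eqref{eq:prox}, each of them has at most one other in its first neighborhood. So $\Gamma$ is a single couple, which we count as a star, or $\Gamma=\Lambda_{m,j}$. The graphs $I_1$ and $I_2$ of a star have the form $D_r$ and $C_s$.

In the sphere case, $H$ is simple only if there are no centers, and this gives b. The class $H-e_p$ is simple only if $p$ is the only real center, and this gives c. Otherwise the graph is $C_s$ or $I_1(\Gamma)\diamond C_s$, which is in d or e.

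In the plane case, the simple families of lines form a graph $V_2$ or $D_r$, and they have product 2 with the pencils of conics. If there are no simple pencils of conics, or if $\Gamma$ is a star, then we are in c or d. Otherwise $\Gamma=\Lambda_{m,j}$, and its non-collinear couples are the simple pencils of conics. We have
\begin{equation}\label{eq:M}
\nu=6-4M\leq h\cdot e_0=3,\quad\text{so that}\quad M\geq\tfrac34.
\end{equation}
Therefore $0<h^2\leq9-2(m+j)\frac9{16}$, and $m+j\leq7$.

A collinear couple in $\Gamma$ has degree at least 3, so it can exist only if $e_0$ is simple. Thus we are in f if $e_0$ is not simple. Two collinear couples in $\Gamma$ are disjoint, as otherwise their common line would have degree at most $3-6M<0$. Omitting a couple $\{a,a'\}$ merely lowers $j$. So we are in g if $e_0$ is simple.

We now realize the graphs. It suffices to give $Y$ and a real, big and semiample class $h$ that is positive on $(-1)$-curves. We then let $X$ be the image of $Y$ under a large multiple of $h$. Case a is realized by $h=-k$.

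For b--e we blow up the sphere and take $h=dH-\sum\mu_pe_p$, with positive integers $\mu_p$ that satisfy \eqref{eq:prox} and with $d\gg0$. By Zariski's theory of complete ideals, $h$ is base point free and contracts only exceptional curves, and none of these is a $(-1)$-curve. After rescaling $h$, Lemma~\ref{lem:cand} applies. For b we take no centers. For c, d and e we take $s$ conjugate pairs and the following real centers.
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item[c.] One point with $\mu=2$. The pairs have $\mu=1$.
\item[d.] None if $r=0$, and otherwise one point with $\mu=3$ and $r$ points with $\mu=1$. The pairs have $\mu=2$.
\item[e.] $m$ points, and one center in the first neighborhood of each of $j$ of them. All centers have $\mu=1$.
\end{itemize}

For f and g we fix a smooth real quartic $Q\subset\P^2$ without real points. We blow up $m$ conjugate pairs on $Q$, and for $j$ of these pairs also the tangent directions of $Q$. The strict transform of $Q$ has class $q=4e_0-\sum e_a$, and $q^2=16-2(m+j)>0$. So $q$ is big and semiample \cite[Theorem~III.4.2]{H}. It is positive on $(-1)$-curves, because $q+k=e_0$ is nef.

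For g, we choose the two pairs of each couple in $\Pi$ as the intersection of $Q$ with a general real line, and we choose the other pairs general. With $h=q$, the class $e_0$ and all pencils of conics have degree 4. Lemma~\ref{lem:cand} gives the graph g.

For f, we choose the pairs very general. The tuples $(p_1,\bar p_1,\dots,p_m,\bar p_m)$ form a totally real submanifold of $Q^{2m}$ of real dimension $2m$, and $Q$ has positive genus. So no non-zero combination of these points is linearly equivalent on $Q$ to a multiple of a line section. Hence the only curves orthogonal to $q$ are the $2j$ exceptional $(-2)$-curves, and $q$ is ample on the surface $\bar Y$ obtained by contracting them.

Blow up $r$ further real points $p$. For small rational $\epsilon>0$, the class $q-2\epsilon e_0$ is ample on $\bar Y$, and $q-2\epsilon\sum e_p$ is ample on the blowup of $\bar Y$. So their average $h=q-\epsilon e_0-\epsilon\sum e_p$ is ample on this blowup. The pencils of conics and the classes $e_0-e_p$ have degree $4-2\epsilon$, whereas $e_0$ has degree $4-\epsilon$. Lemma~\ref{lem:cand} gives the graph f.
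\end{proof}

\begin{remark}\label{rmk:missing}
For $m\geq67$ the graph $I_1(\Lambda_{m,1})$ has more than 2160 vertices, so it is not in case a \cite[Corollary~1]{L}. It is not regular, and it is not a $\diamond$-product because its complement is connected. Hence it is of none of the types in \cite[Theorem~1]{L}. The point is that the class $H-e_{1'}-e_2$ has the fixed component $e_1-e_{1'}$, so that it does not define a further family.
\end{remark}

\section{A classification of hexagonal webs of rational pencils}

In this section we prove Theorem~\ref{thm:pencil}, working over $\C$. Let $Y$ be a smooth projective surface on which the three pencils are morphisms $f_i\colon Y\to\P^1$. That an algebraic hexagonal web comes from a 1-dimensional algebraic group is known (compare \cite{ES}). For rational pencils this takes the following precise form.

\begin{lemma}\label{lem:cover}
If the web is hexagonal, then there are a cyclic extension $\K\supset\C(Y)$ of degree $n\geq1$ with Galois group $\langle\rho\rangle$, elements $x_1,x_2,x_3\in\K$, and non-constant rational functions $A_i$ with the following properties.
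\begin{cases*}
\item $\K=\C(Y)(x_i)$, the group acts faithfully on $\C(x_i)$ with fixed field $\C(f_i)$, and $x_i$ defines a rational pencil on a model of $\K$.
\item Either $\sum A_i(x_i)=0$, or $\prod A_i(x_i)=1$. In the second case the greatest common divisors $\alpha_i$ of the orders of the $A_i$ are pairwise coprime.
\item $\rho$ multiplies the three forms $dA_i(x_i)$, respectively $d\log A_i(x_i)$, by the same primitive $n$-th root of unity $\zeta$.
\end{cases*}
\end{lemma}

\begin{proof}
Near a general point write $f_i=\varphi_i(u_i)$, where $u_1+u_2+u_3=0$ and the $u_i$ vanish at this point. The triple $(du_i)$ is unique up to a constant factor: if $v_1(u)+v_2(v)+v_3(-u-v)=0$, then the $v_i$ are affine with equal slopes.

The algebraic dependence of the $f_i$ reads $P(\varphi_1(u),\varphi_2(v),\varphi_3(-u-v))=0$. We may assume that no partial derivative of $P$ vanishes at our point. Setting $u=0$ or $v=0$ shows that $\varphi_1(u)$, $\varphi_2(u)$ and $\varphi_3(-u)$ are algebraic over one another. Hence Theorem~A applies to $\varphi_1$, and $\psi(u_i)$ is algebraic over $\C(f_i)$ for each $i$. Since $\psi'$ is algebraic over $\C(\psi)$, we have $du_i=b_i\,df_i$ with $b_i$ algebraic over $\C(f_i)$.

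Let $\K:=\C(Y)(b_1,b_2,b_3)$. A conjugate $(b_i')$ of $(b_i)$ over $\C(Y)$ again satisfies $\sum b_i'\,df_i=0$, with $b_i'$ algebraic over $\C(f_i)$. By uniqueness it is a constant multiple of $(b_i)$. So $\K$ is cyclic over $\C(Y)$, and a generator $\rho$ multiplies each $b_i$ by a primitive $n$-th root of unity $\zeta$.

The general fiber of $f_i$ is irreducible, so $\C(f_i)$ is algebraically closed in $\C(Y)$. Thus $b_i^n\in\C(f_i)$, and $\K=\C(Y)\otimes_{\C(f_i)}\K_i$ with $\K_i:=\C(f_i,b_i)$. The fibration defined by $\K_i\subset\K$ is therefore a base change of $f_i$. Its general fibers are irreducible and rational, and they dominate the other two base curves. By L\"uroth's theorem $\K_i=\C(x_i)$. This proves a.

Now $du_i$ is a rational 1-form on the $x_i$-line. If $\psi=\wp$, then this form becomes holomorphic on a finite cover, so it has no poles, which is impossible. If $\psi=u$, then it has an algebraic primitive, so it equals $dA_i$ for a rational function $A_i$. If $\psi=e^{cu}$, then $c\,du_i$ has simple poles with rational residues. After a common scaling we get $du_i=d\log A_i$ with $\gcd(\alpha_1,\alpha_2,\alpha_3)=1$.

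If a prime $d$ divided $\alpha_1$ and $\alpha_2$, then $A_3(x_3)$ would be a $d$-th power in $\K$. It would then be a $d$-th power in the subfield $\C(x_3)$, which is algebraically closed in $\K$. This is a contradiction, and b and c follow.
\end{proof}

The next lemma uses the standard genus count for curves with separated variables; see for example \cite{Pak}. We call a rational function a \emph{monomial} if it has exactly one zero and one pole.

\begin{lemma}\label{lem:genus}
Let $A,B$ be rational functions of degrees $a,b\geq1$, and let $t\in\C$ be general.
\begin{cases*}
\item The curve $A(x)+B(y)=t$ is irreducible. If it is rational and $a,b\geq2$, then $A$ and $B$ are quadratic polynomials in suitable coordinates.
\item Suppose that the orders of $A$ and $B$ together have no common divisor. Then the curve $A(x)=tB(y)$ is irreducible. If neither function is a monomial, then it is rational if and only if, up to constant factors, changes of coordinates and inversion of both functions, $A=x^p(x-1)^q$ and $B=y^p(y-1)^q$.
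\end{cases*}
\end{lemma}

\begin{proof}
The curve is the fiber product of $A$ with $t-B$ over $U=\C$ in case a, and of $A$ with $tB$ over $U=\C^*$ in case b. The two maps have no common critical value in $U$.

Loops around the critical values of one map generate a normal subgroup of the monodromy group, which acts trivially on the sheets of the other map. Its orbits on the sheets of the first map form an intermediate cover that is unramified over $U$. In case a these two intermediate covers are trivial. In case b they are cyclic of coprime degrees. So the monodromy is transitive on pairs of sheets, and the curve is irreducible.

a. Let $A$ and $B$ have $r$ and $s$ distinct poles. Their total ramification over $\C$ is $a-2+r$ and $b-2+s$. The smooth model of the curve has $\Sigma_\infty=\sum\gcd(m,m')$ points over $\infty$, where $m$ and $m'$ run over the pole orders of $A$ and $B$. Its Euler characteristic is $ab-b(a-2+r)-a(b-2+s)+\Sigma_\infty$. This equals 2 if and only if
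\[
(a-2)(b-2)+as+br-\Sigma_\infty=2.
\]
Since $\Sigma_\infty\leq\min(as,br)$, for $a,b\geq2$ we get $a=b=2$ and $r=s=1$.

b. Let $A$ have $r_0$ distinct zeros and $r_\infty$ distinct poles, and define $s_0,s_\infty$ likewise for $B$. Define $\Sigma_0$ from the zeros as $\Sigma_\infty$ was defined from the poles. The same count shows that the curve is rational if and only if
\begin{equation}\label{eq:chi}
\Sigma_0+\Sigma_\infty=b(r_0+r_\infty-2)+a(s_0+s_\infty-2)+2.
\end{equation}
The pair in the statement has $\Sigma_0=a+2$ and $\Sigma_\infty=a$, so it satisfies \eqref{eq:chi}.

Conversely, assume \eqref{eq:chi}. From $\Sigma_0\leq br_0$ and $\Sigma_\infty\leq as_\infty$ we get $b(r_\infty-2)+a(s_0-2)\leq-2$. So $r_\infty=1$ or $s_0=1$, and symmetrically $r_0=1$ or $s_\infty=1$. As neither function is a monomial, we may assume after inversion that $r_\infty=s_\infty=1$ and $r_0,s_0\geq2$. We may also assume that $a\leq b$.

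Now $\Sigma_\infty=\gcd(a,b)$ and $\Sigma_0\leq as_0$, so that $b(r_0-1)+2\leq a+\gcd(a,b)$. This forces $r_0=2$. It also forces $a=b$, since otherwise $\gcd(a,b)\leq b-a$. By symmetry $s_0=2$, and \eqref{eq:chi} becomes $\Sigma_0=a+2$.

Let $p\geq q$ and $p'\geq q'$ be the orders of the zeros of $A$ and $B$. If these pairs differ, say $p>p'\geq q'>q$, then
\[
\Sigma_0\leq(p-p')+(p-q')+q+q=a,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Each listed equation is a sum of functions of one variable, possibly after taking logarithms. So it defines a hexagonal web.

Conversely, apply Lemma~\ref{lem:cover} and write $x,y,z$ for the $x_i$. For general $t$, the curve $A_i(x_i)+A_j(x_j)=t$, respectively $A_i(x_i)A_j(x_j)=t$, is irreducible by Lemma~\ref{lem:genus}. It is dominated by a fiber of the third coordinate, so it is rational.

\emph{Additive case.} By Lemma~\ref{lem:genus}a, either two of the $A_i$ have degree one, or all $A_i$ of degree greater than one are quadratic polynomials. For $n=1$ this gives a--d.

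Let $n>1$. After adding constants we have $\rho(A_i)=\zeta A_i$. The sum of the $A_i$ is then a constant that $\rho$ multiplies by $\zeta$, so it is still zero. We choose the coordinates so that $\rho$ multiplies $x_i$ by a primitive $n$-th root of unity $\xi_i$. Then we may take $f_i=x_i^n$. If $A_i$ has degree one, we take $x_i=\pm A_i$. If $A_i$ is a quadratic polynomial, then $\rho$ fixes its pole and its other critical point, so we may take $A_i=x_i^2$. In that case $\xi_i^2=\zeta$, and $n$ is odd. In general $A_i=x_i^jR(x_i^n)$, where $\xi_i^j=\zeta$. This gives a--c.

\emph{Multiplicative case.} An irreducible curve $w^a=cR(x)$ with $a>1$ is a cyclic cover of the $x$-line. It is rational if and only if it has exactly two branch points, and these are then totally ramified. So if two of the $A_i$ are monomials, we obtain the equation in e with $R$ admissible.

Suppose that $A_1$ and $A_2$ are not monomials. By Lemma~\ref{lem:genus}b we may assume, up to constants, that $A_1=x^p(x-1)^q$ and $1/A_2=y^p(y-1)^q$. If $A_3$ were not a monomial, then comparing it with $A_1$ would give it one zero, and comparing it with $A_2$ would give it two. So $A_3$ is a multiple of $z^{-\gamma}$. The condition on branch points shows that $\gamma$ divides $p$, $q$ or $p+q$. This is the equation in g.

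If $n>1$, then $\zeta=-1$, because the residues of $d\log A_i$ are integers. So $n=2$, and $\rho$ exchanges the zeros and the poles of each $A_i$. This rules out g. In e we can normalize so that $\rho(x,y,z)=(-x,1/y,1/z)$, and we obtain f.

\emph{Existence.} On the surface given by any of the listed equations, the general level curves of $x$, $y$ and $z$ are irreducible and rational. This is clear in a--d. In e--g it follows from the criterion for cyclic covers and from Lemma~\ref{lem:genus}b. In a--c and f we pass to the quotient by the cyclic group described above. There a general fiber of $f_i$ is the image of one level curve of $x_i$.
\end{proof}

\section{A characterization of hexagonal webs of simple curves}

In this section we prove Theorem~\ref{thm:hex} and Corollary~\ref{cor:dp}. Suppose that three 1-dimensional simple families with classes $c_1,c_2,c_3$ form a hexagonal web. We put their relation into the form obtained in the proof of Theorem~\ref{thm:pencil}.

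\begin{notation}\label{ntn:W}
Let $S$ be the normalization of the surface in $(\P^1)^3$ given by the equation, divided by $\langle\rho\rangle$. It is finite over its image under $f$. Let $\delta$ be the degree of $Y\to S$, and let $d_i$ be the degree of the equation in $x_i$. Counting the common points of general fibers gives
\begin{equation}\label{eq:prod}
c_j\cdot c_l=\delta\,n\,d_i\qquad\text{for }\{i,j,l\}=\{1,2,3\}.
\end{equation}
We call a curve \emph{contracted} if all three $f_i$ are constant on it. By Lemmas~\ref{lem:mmp} and~\ref{lem:cand} we are in at least one of the following situations.
\begin{enumerate}[label=(\Roman*),itemsep=0pt,topsep=2pt]
\item All products $c_j\cdot c_l$ are at most 2.
\item We are in the del Pezzo case. We let $W$ be obtained from $Y'$ by successively blowing down complex $(-1)$-curves orthogonal to all $c_i$. Then $W$ is weak del Pezzo, and its contracted curves have anticanonical degree zero.
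\item We are in the plane case, and two of the families are pencils of conics without common base points. We let $W$ be the blowup of $\P^2$ in the base points of the three pencils. All its non-real centers have $\mu=M\geq\frac34$ by \eqref{eq:M}. Each proper center carries at most one further center, and the pushforward of $h$ to $W$ is nef.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:mult}
In (II) and (III), all components of fibers of $f_i\colon W\to\P^1$ have multiplicity at most~2.
\end{lemma}

\begin{proof}
In (II) a fiber arises from a smooth fiber by blowups through weak del Pezzo surfaces. No center lies on a $(-2)$-curve. So each new multiplicity is 1, or a sum of multiplicities of $(-1)$-curves in the previous fiber. Such a sum is at most $-k\cdot c_i=2$.

In (III), let $Q$ be a line or conic of one of the pencils. A multiplicity greater than 2 can occur only over a center $p'$ in the first neighborhood of a non-real center $p$. It requires that $Q$ is singular at $p$ and passes through $p'$.

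A pair of distinct lines in one of our pencils has a real singular point, because it consists of two real lines or of two conjugate lines. So $Q=2L$, where $L$ is the real line through a pair $a$ of base points, and the base of the pencil is $\{a,a'\}$. If $p$ belongs to $a$, then $p'$ belongs to $a'$, and $p'\notin L$ because this couple is not collinear. If $p$ does not belong to $a$, then $L$ contains six centers with $\mu=M$, and has negative degree. Both are impossible.
\end{proof}

\begin{lemma}\label{lem:bound}
The following hold.
\begin{cases*}
\item $n\leq2$.
\item In the multiplicative case, if $A_i$ has a zero of order $m$ and $A_j$ has a pole of order $m'$, where $i\neq j$, then $m/m'\in\{\frac12,1,2\}$.
\item In Theorem~\ref{thm:pencil}a the right hand side has degree at most 2. In Theorem~\ref{thm:pencil}e,f we have $\deg R\leq\alpha+\beta$.
\end{cases*}
\end{lemma}

\begin{proof}
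In (I), assertions a and b follow from \eqref{eq:prod}. In (II) and (III), the extension $\K$ is a base change along each $f_i$. So it is unramified along every curve of $W$ that is not contracted.

a. The fiber of $f_1$ over a branch point of $x\mapsto f_1$ has a component on which $f_2$ is not constant. Its multiplicity is divisible by $n$, and Lemma~\ref{lem:mult} applies.

b. The surface given by the equation contains the line on which $x_i$ is the given zero, $x_j$ is the given pole, and $x_l$ is arbitrary. Some curve on the normalization of $W$ in $\K$ dominates this line. Let $o$ and $o'$ be its multiplicities in the fibers of $x_i$ and $x_j$. Since $A_l$ is a unit along it, we have $mo=m'o'$. By Lemma~\ref{lem:mult}, $o,o'\in\{1,2\}$.

c. Assign to a function in $\K$ the $h$-degree of its divisor of poles. As $h$ is nef, this is subadditive for sums and for products. Each of $x,y,z$ has degree $\nu$, and a rational function of degree $r$ in $x$ has degree $r\nu$.
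\end{proof}

\begin{lemma}\label{lem:excl}
Simple families do not satisfy any of the following relations:
\begin{cases*}
\item $x^2+y^2+z^2=0$ with $n=1$;
\item $y+z=x$ with $n=2$;
\item $y+z=x+1/x$ with $n=2$.
\end{cases*}
\end{lemma}

\begin{proof}
\emph{Cases a and b.} Here $f_1,f_2,f_3$ are linear coordinates on an affine quadric cone. Each pencil has two base points on the conic at infinity. They are distinct in a, and infinitely near along the conic in b. Resolve the vertex and blow up these six points, to obtain a surface $T$.

The contracted curves of $T$ are the curve $V$ over the vertex, the strict transform $C$ of the conic, with $C^2=-4$, and in case b three $(-2)$-curves. So $T$ is the minimal resolution of $S$. If $g$ is the class of the ruling of the cone, then on $T$
\begin{equation}\label{eq:cone}
c_1+c_2+c_3=4g+2V+C.
\end{equation}
We pull \eqref{eq:cone} back to a smooth surface that dominates both $Y$ and $T$. In (II), intersecting with the anticanonical class of $W$ gives $6=4(-k_W\cdot g)$, which is absurd.

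In (I) and (III), intersecting with $h$ gives $h\cdot g\leq\frac34\nu$. The pencil $g$ is real. Indeed, the map defined by the three pencils is real, hence so is $T$, and $k_T+c_1+c_2+c_3$ is the hyperplane class of the cone. If $\delta=1$, then $g$ is a rational pencil on $Y$, which contradicts the minimality of $\nu$. Otherwise \eqref{eq:prod} shows that we are in (III), with three pencils of conics. Then $e_0\cdot g\leq\frac32$ by \eqref{eq:cone}. So $g$ is a pencil of lines, and we have the same contradiction.

\emph{Case c.} Here $c_2\cdot c_3=4\delta$, so we are not in (I).

Suppose that we are in (III), so that $\delta=1$. Near $x=0$ and near $x=\infty$ we may use $x+1/x$ as a coordinate. This shows that $S$ has two points in the fiber $f_2=\infty$ that are locally isomorphic to the image of $C$ in case b. Hence this fiber on $W$ contains two contracted curves of self-intersection at most $-4$. They are not exceptional over $\P^2$, since the exceptional curves have self-intersection at least $-2$.

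A contracted line contains four base points of $c_2$ and $c_3$. It contains no further center, as $h$ is nef and $M\geq\frac34$. So its self-intersection is $-3$. Both curves are therefore conics, and these cannot lie in the same member of a pencil of conics.

Suppose that we are in (II). We measure degrees with $-k_W$. The non-contracted components of the fibers $f_1=0$, $f_1=\infty$, $f_2=\infty$ and $f_3=\infty$ have even multiplicity, and hence multiplicity 2 by Lemma~\ref{lem:mult}. Let $p_0,q_0,p_\infty,q_\infty,r$ be the total degrees of the non-contracted curves on which, respectively,
\[
(x,y)=(0,\infty),\quad(x,z)=(0,\infty),\quad x=y=\infty,\quad x=z=\infty,\quad y=z=\infty.
\]
Each of the four fibers has degree 2, so
\[
p_0+q_0=p_\infty+q_\infty=r+p_0+p_\infty=r+q_0+q_\infty=1.
\]
Thus $r=0$, and after possibly exchanging $y$ and $z$ we have $q_0=p_\infty=0$. The non-constant function $(y-1/x)^2=(x-z)^2$ on $W$ has poles only along contracted curves and along the curves counted by $q_0$, $p_\infty$ and $r$. So a divisor that moves has degree zero. This is impossible, because $-k_W$ is nef and big.
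\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
The twelve relations define hexagonal webs by Theorem~\ref{thm:pencil}. For the converse we apply Lemma~\ref{lem:bound} to each case of that theorem.

In cases a--d with $n=1$ we obtain relations 1, 7 and 8, and Lemma~\ref{lem:excl}a. If $n=2$, then we are in case a, and the right hand side is an odd function of degree at most 2. After scaling and possibly inverting $x$, it is $x$, $x+1/x$ or $x/(x^2-1)$. By Lemma~\ref{lem:excl} only the last one remains, and this is relation 9.

In case g, Lemma~\ref{lem:bound}b applies to $p/q$ and to the ratios of $\gamma$ with $p$, $q$ and $p+q$. It forces $p=q=1$ and $\gamma\leq2$. After affine changes of coordinates we obtain relations 5 and 6.

In cases e and f we may assume that $(\alpha,\beta)$ is $(1,1)$ or $(2,1)$. In case f the function $R$ is, up to sign, a product of factors $m_\lambda$, and we can scale $x$ and absorb the sign in $z$. For $(\alpha,\beta)=(1,1)$ we have $\deg R\leq2$, and we obtain relations 2, 10 and 11.

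For $(\alpha,\beta)=(2,1)$ all orders of $R$ are 1 or 2, exactly two of them are 1, and $\deg R\leq3$.
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item If $\deg R=1$, then the equation $R\,z^{-1}=y^2$ is of type $(1,1)$ after reordering.
\item If $\deg R=2$, then up to inversion $R$ has two simple zeros and a double pole. This excludes case f and gives relation 3.
\item If $\deg R=3$, then $R$ has a simple and a double zero, and a simple and a double pole. An involution of $\P^1$ exchanges these zeros with the corresponding poles. Writing it as $x\mapsto-x$, we obtain relations 4 and 12.
\end{itemize}

It remains to realize the relations. On a real weak del Pezzo surface with $h=-k$, every real rational pencil without base points is simple.

For relations 1 and 2, blow up the $2\deg R$ base points of $z$ on $\P^1\times\P^1$ with coordinates $(x,y)$. Then $-k=c_1+c_2+c_3$ if $\deg R=1$, and $-k=c_2+c_3$ if $\deg R=2$. So $-k$ is nef and big.

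For relation 4, use the coordinates $(x,w)$, where $y=m_\lambda/w$ and $z=m_1w^2$. Blow up the two base points of $y$ and the four base points of $z$. The curves $x=\pm1$ and $w=0,\infty$, together with the exceptional curves over the base points of $z$, form an anticanonical cycle of $(-1)$-curves and $(-2)$-curves. So $-k$ is nef, and $k^2=2$.

For relations 9--12, divide the corresponding surfaces by $\rho$. This involution has four fixed points on $\P^1\times\P^1$, and none of them is a center. Hence the quotient has four nodes, and its minimal resolution is again weak del Pezzo.

The other relations are realized by pencils of circles. Let $(s,t)$ be stereographic coordinates, and let $\xi^2+\eta^2+\theta^2=1$ be the sphere. We take
\begin{center}
\begin{tabular}{c|l}
relation & $(x,y,z)$\\\hline
3 & $(s/t,\ 1/t,\ s^2+t^2)$\\
5 & $\bigl(s/t,\ (s-1)/t,\ (s^2+t^2)/((s-1)^2+t^2)\bigr)$\\
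6 & $(\sqrt{-1}\,\theta,\ \xi/\eta,\ \eta)$\\
7 & $(s,\ t,\ s^2+t^2)$\\
8 & $(\xi,\eta,\theta)$
\end{tabular}
\end{center}
We blow up the base points and take $h=dH-\sum\mu_pe_p$ with $d\gg0$, as in the proof of Theorem~\ref{thm:graph}. For relation 7 we put $\mu=4$ at the point at infinity, $\mu=2$ at its two real directions, and $\mu=3$ at the conjugate pair. For the other relations all $\mu_p$ equal 1. By Lemma~\ref{lem:cand} the three pencils are simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
Suppose that the web is hexagonal. We are in (II), and $-k_W$ is ample. So no curve of $W$ is contracted, and every fiber is reduced with at most two components.

The proof of Lemma~\ref{lem:bound} now gives $n=1$ in assertion a and $m=m'$ in assertion b. This excludes relations 3--6 and 9--12. Relation 7 gives a multiple component over the line $x=z=\infty$. Relation 8 gives four components in the fiber $x=\infty$, on which $y/x$ or $z/x$ equals $\pm\sqrt{-1}$.

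Consider relation 1 or 2 with $\deg R=2$. The pole divisor of $R(x)$ is at most the sum of those of $y$ and $z$, and it has the same degree. So the two are equal. This is impossible, since $x$ is non-constant on some component of $y=\infty$. We may therefore assume that $xyz=1$ or $x+y+z=0$.

If $xyz=1$, then the fibers $x=0$ and $y=\infty$ are $F_1+F_2$ and $F_2+F_3$, where $z=\infty$ on $F_1$ and $z=0$ on $F_3$. Hence $c_1\cdot c_2=(F_1+F_2)\cdot F_3=1$. By \eqref{eq:prod}, all three products equal 1.

If $x+y+z=0$, then the fiber $f_i=\infty$ is $E_j+E_l$, where $E_i$ is the curve on which $f_i$ is non-constant and the other two functions have poles. If $E_3$ missed the point $E_1\cap E_2$, then $1/x+1/y=-z/(xy)$ would be a unit at this point. But it vanishes there, so the three curves are concurrent. They lift to $(-1)$-curves on $Y$, because $Y$ has no curves of smaller self-intersection.

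Conversely, triples without edges are hexagonal by \cite[Theorem~3]{L}. Suppose that $E_1,E_2,E_3$ pass through a point $b$, and that $c_i=[E_j]+[E_l]$. Then the curves meet pairwise transversally, and $D=E_1+E_2+E_3$ satisfies $D\cdot E_i=1$. Choose $f_i$ with pole divisor $E_j+E_l$. As a section of $\mathcal O(D)$, it is a local equation of $E_i$ at $b$.

Hence some combination $\sum\lambda_if_i$, with all $\lambda_i\neq0$, vanishes to second order at $b$ as a section of $\mathcal O(D)$. Since $D\cdot E_i=1$, it vanishes along each $E_i$. So the function $\sum\lambda_if_i$ is constant, and the web is hexagonal.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BVO} E. Baro, J. de Vicente and M. Otero, An extension result for maps admitting an algebraic addition theorem, arXiv:1704.08514.
\bibitem{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, 1938.
\bibitem{D} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.
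\bibitem{ES} G. Elekes and E. Szab\'o, How to find groups? (And how to use them in Erd\H{o}s geometry?), Combinatorica 32 (2012), 537--571.
\bibitem{E} H. \.{I}. Erdo\u{g}an, Triples of circle-pencils forming a hexagonal three-web in $E^2$, J. Geom. 35 (1989), 39--65.
\bibitem{H} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.
\bibitem{I} V. A. Iskovskikh, Factorization of birational maps of rational surfaces from the viewpoint of Mori theory, Russian Math. Surveys 51 (1996), 585--652.
\bibitem{K} J. Koll\'ar, Real algebraic surfaces, arXiv:alg-geom/9712003.
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{LS1} V. B. Lazareva and A. M. Shelekhov, On triangulations of the plane by pencils of conics, Sb. Math. 198 (2007), 1637--1663.
\bibitem{LS2} V. B. Lazareva and A. M. Shelekhov, On triangulations of the plane by pencils of conics. II, Sb. Math. 204 (2013), 869--909.
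\bibitem{L2} N. Lubbes, Minimal degree rational curves on real surfaces, arXiv:1806.04911.
\bibitem{L} N. Lubbes, Webs of rational curves on real surfaces and a classification of real weak del Pezzo surfaces, arXiv:1807.05881.
\bibitem{LSch} N. Lubbes and J. Schicho, Lattice polygons and families of curves on rational surfaces, arXiv:1102.0435.
\bibitem{Pak} F. Pakovich, On algebraic curves $A(x)-B(y)=0$ of genus zero, arXiv:1505.01007.
\bibitem{Ph} E. Phragm\'en, Sur un th\'eor\`eme concernant les fonctions elliptiques, Acta Math. 7 (1885), 33--42. English translation: arXiv:1212.6121.
\bibitem{P} L. Pirio, Webs by conics on del Pezzo surfaces and hyperlogarithmic functional identities, arXiv:2212.02556.
\bibitem{PSS} H. Pottmann, L. Shi and M. Skopenkov, Darboux cyclides and webs from circles, Comput. Aided Geom. Design 29 (2012), 77--97.
\bibitem{S} A. M. Shelekhov, Classification of regular three-webs formed by pencils of circles, J. Math. Sci. 143 (2007), 3607--3629.
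\end{thebibliography}

\end{document}
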